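\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[flushleft]{paralist}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\GL}{\textup{GL}}
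\newcommand{\Mat}{\textup{Mat}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Boundedness of non-commutative $\mu$-invariants]{On the boundedness of Iwasawa $\mu$-invariants in non-commutative towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and let $S$ be a finite set of primes of a number field $K$. Baba\u{\i}cev and Monsky answered a question of Greenberg by showing that the $\mu$-invariants of the $\Z_p$-extensions of $K$ are bounded. We prove the non-commutative form of their theorem: for each $N$, the $\mu$-invariant is bounded on the set of all extensions of $K$ which are unramified outside $S$ and whose Galois group embeds into $\GL_N(\Z_p)$. We also prove an analogue for Selmer groups of abelian varieties.

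Both results come from a theorem on arbitrary Iwasawa modules $M$: in a family of $p$-adic Lie towers, the $\mu$-invariant of $M/p^k$ is upper semicontinuous for the Zariski topology. We apply it further to voltage covers of graphs and to the $\mathfrak{M}_H(G)$-property.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and a number field $K$. If $K_n$ is the $n$-th layer of a $\Z_p$-extension of $K$, and $p^{e_n}$ is the order of its $p$-class group, then by a theorem of Iwasawa \cite{iwasawa}
\begin{align} \label{eq:iwasawa} e_n = \mu p^n + \lambda n + \nu \end{align}
for large $n$. A field with a complex place has uncountably many $\Z_p$-extensions. Greenberg \cite{greenberg} studied how the invariants in \eqref{eq:iwasawa} depend on the extension, and he asked whether they are bounded. For $\mu$ the answer is yes, as Baba\u{\i}cev \cite{babaicev} and Monsky \cite{monsky} showed independently. Finer local statements about $\Z_p$-extensions were obtained later by Kleine \cite{kleine}; see also \cite{aabg} for Selmer groups.

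Now let $L/K$ be a Galois extension, ramified at finitely many primes, whose Galois group $G$ is a compact $p$-adic Lie group. Let $\cX(L)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $L$. It is finitely generated over $\Lambda(G) = \Z_p\llbracket G\rrbracket$, so it has a $\mu$-invariant $\mu(L/K)$ in the sense of Howson \cite{howson} and Venjakob \cite{venjakob} (see Definition~\ref{def:mu}). This invariant still governs class groups. If $G$ is uniform of dimension $d$, and $A_n$ is the $p$-class group of the fixed field of $G^{p^n}$, then Perbet \cite{perbet} proved that
\[ \log_p |A_n/p^nA_n| = \big(n \rk \cX(L) + \mu(L/K)\big) p^{dn} + O(np^{(d-1)n}). \]
Hajir and Maire \cite{hajir-maire} showed that $\mu(L/K)$ can be arbitrarily large for non-abelian $G$, if the base field is allowed to vary.

The dependence of $\mu$ on the tower also matters for non-commutative main conjectures, through the $\mathfrak{M}_H(G)$-property of \cite{cfksv}. This is very visible in the Iwasawa theory of graphs, which goes back to Valli\`eres \cite{vallieres} and Gonet \cite{gonet}. Kleine and M\"uller \cite{KM} proved a $K$-theoretic main conjecture for voltage covers which have this property. They showed that the property forces the $\mu$-invariant of the cover to agree with that of a $\Z_p$-subcover, and for $\dim G = 2$ they proved that the first never exceeds the second.

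In this article we determine how $\mu$ varies with the tower, for arbitrary $p$-adic Lie groups. Our main arithmetic result extends the theorem of Baba\u{\i}cev and Monsky. For a continuous representation $\rho \colon \Gal(\overline{K}/K) \to \GL_N(\Z_p)$ we let $K_\rho$ be the fixed field of its kernel.

\begin{thm} \label{thm:bounded}
Let $S$ be a finite set of primes of $K$, and let $N \ge 1$. Let $\rho$ run over all continuous representations $\Gal(\overline{K}/K) \to \GL_N(\Z_p)$ which are unramified outside $S$.
\begin{compactenum}[(a)]
\item The invariants $\mu(K_\rho/K)$ are bounded.
\item Let $\cA$ be an abelian variety over $K$, and suppose that $K_\rho$ contains the cyclotomic $\Z_p$-extension of $K$. Then the $\mu$-invariant of the Pontryagin dual of $\textup{Sel}_{p^\infty}(\cA/K_\rho)$ is bounded independently of $\rho$.
\end{compactenum}
In particular, for each $d$ the invariant $\mu(L/K)$ is bounded on the set of extensions $L/K$ which are unramified outside $S$ and have a uniform Galois group of dimension at most $d$.
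\end{thm}

We assume nothing about $p$, the image of $\rho$, the splitting of primes in $K_\rho$ or the reduction of $\cA$. The case $d = 1$ is the theorem of Baba\u{\i}cev and Monsky. Our bound is not effective, and we do not treat Greenberg's question about $\lambda$.

Theorem~\ref{thm:bounded} follows from a statement about modules. Let $\cG$ be a profinite group, let $R$ be a complete Noetherian local ring with residue field $\F_p$, and let $\rho \colon \cG \to \GL_N(R)$ be continuous. We write $\Sp(R)$ for the set of $\Z_p$-algebra homomorphisms $x \colon R \to \Z_p$, with the Zariski topology. Each $x$ gives a representation $\rho_x$, and it turns a compact $\Lambda(\cG)$-module $M$ into the module
\[ M_x = \Lambda(\GL_N(\Z_p)) \,\widehat{\otimes}_{\Lambda(\cG)}\, M. \]
The rank and the $\mu$-invariant of $M_x$ are those of the coinvariants $M_{\ker \rho_x}$ over the Iwasawa algebra of $\rho_x(\cG)$.

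\begin{thm} \label{thm:semi}
Let $M$ be a finitely generated $\Lambda(\cG)$-module.
\begin{compactenum}[(a)]
\item For all $k \ge 1$ and all real $c$, the set $\{x \in \Sp(R) \mid \mu(M_x/p^k) \ge c\}$ is Zariski closed.
\item $\Sp(R)$ is a finite union of locally closed subsets, on each of which all the functions $x \mapsto \mu(M_x/p^k)$, $k \ge 1$, are constant. In particular, $\rk (M_x)$ and $\mu(M_x)$ take finitely many values.
\end{compactenum}
\end{thm}

The classical proofs use that all $\Z_p$-extensions lie in one $\Z_p^d$-extension, whose Iwasawa module has a characteristic power series. This approach is not available here. The compositum of the fields $K_\rho$ is in general not a $p$-adic Lie extension, and its group ring is not Noetherian. Moreover, $\mu(M/p^k)$ can \emph{increase} when the tower is enlarged. For a uniform open subgroup of $\textup{SL}_2(\Z_p)$, the augmentation ideal has rank one although its coinvariants are finite (see \cite{balister-howson}).

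Our starting point is the following observation. Suppose that $x \equiv x_0 \pmod{p^n}$, and write $\rho_x(g) = \rho_{x_0}(g)(1 + p^n\xi(g))$. For large $n$ the elements $1 + p^n\xi$ behave in the group ring like new commuting variables. Hence the tower of $\rho_x$ imitates the tower of a first order deformation $\cG \to \GL_N(\Z_p[\varepsilon])$, which has twice the ambient dimension. We iterate this along a chain of valuation ideals of $R$, and we find that a generic member of the family imitates the infinitesimal neighbourhoods of all points. To make the word `imitate' precise we use ultraproducts and division closures. We borrow these tools from the theory of Sylvester rank functions and L\"uck approximation (see \cite{cohn, jaikin}; rank functions are used to reprove \eqref{eq:iwasawa} in \cite{souza}).

\vspace{2mm}
The \emph{plan of the article} is as follows. Section~\ref{section:background} fixes the notation. In Section~\ref{section:comparison} we compare the $\mu$-invariants of a module and of its coinvariants. Section~\ref{section:limits} contains a criterion which identifies limits of such invariants. In Section~\ref{section:semi} we prove Theorem~\ref{thm:semi}, and in Section~\ref{section:arithmetic} we deduce Theorem~\ref{thm:bounded}. The last section treats voltage covers and closes with examples, among them a Ferrero--Washington theorem for almost all members of a family of $\textup{SL}_N$-extensions.

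\section{Background} \label{section:background}
\subsection{Cohen rings and $\mu$-invariants}
Modules are left modules unless stated otherwise. For a profinite group $P$ we put $\Lambda(P) = \Z_p\llbracket P\rrbracket$ and $\Omega(P) = \F_p\llbracket P\rrbracket$, and modules over these rings are compact. A \emph{$p^k$-module} over a $\Z_p$-algebra is a finitely presented module which is killed by $p^k$.

\begin{defn}
A \emph{Cohen ring} is a $\Z_p$-algebra $V \neq pV$ without $p$-torsion in which every element outside $pV$ is a unit. It need not be commutative or complete. Given a homomorphism $\Lambda \to V$ and a $p^k$-module $M$ over $\Lambda$, we put $\ell_V(M) = \len_V(V \otimes_\Lambda M)$.
\end{defn}

Matrices over $V/p^k$ have a Smith normal form, so a $p^k$-module over $V$ is a direct sum of modules $V/p^e$. In particular, $\ell_V = \ell_{V'}$ if $V \to V'$ is a homomorphism of Cohen rings.

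Let $P$ be a torsion-free pro-$p$, $p$-adic Lie group. Then $\Omega(P)$ is a Noetherian domain \cite[Theorem~C]{ardakov-brown}. The prime ideal $p\Lambda(P)$ has a central generator and is therefore localisable \cite[\S 4.2]{mcconnell-robson}. The localisation $V(P)$ is a Cohen ring with $\bigcap_n p^nV(P) = 0$. For a closed subgroup $P'$ we have $V(P') \subseteq V(P)$. If $P'$ is open and normal, then coset representatives form a basis of the skew field $V(P)/p$ over $V(P')/p$.

\begin{defn} \label{def:mu}
Let $P$ be a compact $p$-adic Lie group and let $M$ be a finitely generated $\Lambda(P)$-module. Choose a torsion-free open normal pro-$p$ subgroup $P'$, put $V = V(P')$, and write $V \otimes_{\Lambda(P')} M \cong V^r \oplus \bigoplus_j V/p^{e_j}$. We define
\[ \rk(M) = \frac{r}{[P:P']}, \qquad \mu(M) = \mu_P(M) = \frac{\sum_j e_j}{[P:P']}. \]
\end{defn}

These numbers do not depend on $P'$, and for uniform $P$ they are the usual invariants. We have
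\begin{align} \label{eq:concave} [P:P'] \cdot \mu_P(M/p^k) = rk + \sum_j \min(e_j,k). \end{align}
On modules killed by a power of $p$ the function $\mu_P$ is additive in exact sequences, and for finite $P$ it equals $\log_p|M|/|P|$. Restriction to an open subgroup multiplies it by the index. Induction from a closed subgroup preserves it, by Mackey's formula and the inclusions $V(P') \subseteq V(P)$.

\subsection{Families of representations}
A \emph{family} is a continuous homomorphism $\cG \to \GL_N(R)$, with $R$ as in the introduction. The closed subsets of $\Sp(R)$ are the zero sets of ideals of $R$, so $\Sp(R)$ is a Noetherian space. If $M$ is a $\Lambda(\cG)$-module and a homomorphism $\cG \to P$ is understood, then we abbreviate
\[ \mu_P(M) = \mu_P\big(\Lambda(P) \,\widehat{\otimes}_{\Lambda(\cG)}\, M\big). \]
For $n \ge 2$ we put $\Gamma_n = 1 + p^n\Mat_N(\Z_p)$, and we let $\Gamma = \Gamma_2$. These groups are uniform, and $[\Gamma_n,\Gamma_n] \subseteq \Gamma_{2n} = \Gamma_n^{p^n}$.

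\section{Basic inequalities between $\mu$-invariants} \label{section:comparison}
In this section $P$ is a compact $p$-adic Lie group and $M$ is a $p^k$-module over $\Lambda(P)$. The first lemma is the easy half of an estimate of Harris and Perbet \cite{harris, perbet}.

\begin{lemma} \label{lemma:limsup}
If $H$ is a uniform open normal subgroup of $P$, then
\[ \limsup_{n} \mu_{P/H^{p^n}}(M) \le \mu_P(M). \]
\end{lemma}
\begin{proof}
We may assume that $P = H$, say of dimension $h$. The left hand side is subadditive and the right hand side is additive. So it suffices to treat $\Omega = \Omega(H)$, for which both sides equal $1$, and quotients of $\Omega/\Omega f$ with $f \ne 0$. The graded ring of $\Omega$ is $\F_p[X_1, \dots, X_h]$ by \cite[Theorem~7.24]{dixon}. Hence the $H^{p^n}$-coinvariants of $\Omega/\Omega f$ have dimension at most
\[ \dim \F_p[X_1, \dots, X_h]/(\gr f, X_1^{p^n}, \dots, X_h^{p^n}) = O(p^{(h-1)n}). \qedhere \]
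\end{proof}

The next lemma is a version modulo $p^k$ of the rank inequalities for soluble groups in \cite{balister-howson, hachimori-ochiai}.

\begin{lemma} \label{lemma:monotone}
Let $H$ be a closed normal subgroup of $P$. Suppose that either
\begin{compactenum}[(i)]
\item $H \cong \Z_p^h$, or
\item $H$ is open and uniform, of dimension $h$, and $[H,H] \subseteq H^{p^{k+1}}$.
\end{compactenum}
Then $\mu_P(M) \le \mu_{P/H}(M)$.
\end{lemma}
\begin{proof}
We may assume that $h \ge 1$, and we may replace $P$ by an open subgroup containing $H$. In case (i) we can thus assume that $P/H$ is uniform and acts trivially on $H/H^{p^k}$. In case (ii) we assume that $P = H$. Let $J$ be the kernel of $\Lambda(P)/p^k \to \Lambda(P/H)/p^k$. For $g \in H$ we have $g^{p^k} - 1 \in J^2$ and $g^{p^{k+1}} - 1 \in J^3$. So if $g_1, \dots, g_h$ generate $H$, then the symbols $X_j$ of the elements $g_j - 1$ are central in the graded ring. The ordered monomials in the $g_j - 1$ form a topological basis of $\Lambda(H)$, and therefore
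\begin{align} \label{eq:graded} \gr_J\big(\Lambda(P)/p^k\big) = \big(\Lambda(P/H)/p^k\big)[X_1, \dots, X_h]. \end{align}
For a $p^k$-module $C$ we put
\[ \lambda_m(C) = \binom{m+h-1}{h}^{-1} \sum_{j<m} \mu_{P/H}(J^jC/J^{j+1}C). \]
The sum is the value at $C/J^mC$ of the additive extension of $\mu_{P/H}$ to modules killed by a power of $J$. Hence $\lambda_m$ is subadditive on right exact sequences. By \eqref{eq:graded} we have $\lambda_m(M) \le \mu_{P/H}(M)$, and $\lambda_m(\Lambda(P)/p^e) = e$ for $e \le k$. Since $\gr_J \Omega(P)$ is a polynomial ring over a domain, $\lambda_m(\Omega(P)/\Omega(P)f) \to 0$ for $f \neq 0$. It follows that $\lambda_m(C) \to 0$ whenever $\mu_P(C) = 0$.

Now clear denominators in an isomorphism $V(P) \otimes M \cong \bigoplus_j V(P)/p^{e_j}$. This gives a map $M \to \bigoplus_j \Lambda(P)/p^{e_j}$ whose cokernel $C$ satisfies $\mu_P(C) = 0$. Thus $\mu_P(M) = \sum_j e_j \le \lambda_m(M) + \lambda_m(C)$, and we let $m \to \infty$.
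\end{proof}

\begin{corollary} \label{cor:monotone}
Let $B$ be a commutative $\Z_p$-algebra which is free of finite rank, and let $B \to \Z_p$ be a homomorphism with nilpotent kernel $\fn$. Let $P \subseteq \GL_N(B)$ be an open subgroup and $H \subseteq P$ a closed normal subgroup. Suppose that $H$ has trivial image in $\GL_N(\Z_p)$, or that $H$ is open and has image $\Gamma_n$ with $n > k$. Then $\mu_P(M) \le \mu_{P/H}(M)$.
\end{corollary}
\begin{proof}
Let $\fn_j = B \cap \fn^j[1/p]$ and $H_j = H \cap (1 + \Mat_N(\fn_j))$ for $j \ge 1$. These subgroups are normal in $P$, and they are trivial for large $j$. Each $H_j/H_{j+1}$ embeds into the free $\Z_p$-module $\Mat_N(\fn_j/\fn_{j+1})$. So Lemma~\ref{lemma:monotone}(i) gives $\mu_P(M) \le \mu_{P/H_1}(M)$. If $H \neq H_1$, then we apply Lemma~\ref{lemma:monotone}(ii) to $H/H_1 \cong \Gamma_n$.
\end{proof}

For $k \ge 2$ the numbers $\mu_{\Gamma/\Gamma_n}(M)$ need not decrease with $n$. We now construct a quotient of the regular representation of $\Gamma/\Gamma_{n'}$ which does obey the expected inequality. Let $d = N^2$, let $E_k$ be the group $(\Z/p^{2k})^d$, written multiplicatively with basis $\epsilon_1, \dots, \epsilon_d$, and put
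\[ \Theta_k = (\Z/p^k)[E_k] \big/ \big((\epsilon_j - 1)^{p^{k-1}} \mid 1 \le j \le d\big). \]
This ring is free of rank $p^{(k-1)d}$ over $\Z/p^k$, because $p^k$ divides $\binom{p^{2k}}{i}$ for $0 < i < p^{k-1}$. Let $u_1, \dots, u_d$ be the matrix units. For $n' \ge 4k$ we identify $E_k$ with $\Gamma_{n'-2k}/\Gamma_{n'}$ via $\epsilon_j \mapsto \exp(p^{n'-2k}u_j)$.

\begin{lemma} \label{lemma:test}
Let $n' \ge 4k$ and $k < n \le n' - 2k$. Consider the right $\Lambda(\Gamma)$-module $W = \Theta_k \otimes_{\Z_p[E_k]} \Z_p[\Gamma/\Gamma_{n'}]$, which is free over $\Z/p^k$. For each $p^k$-module $M$ over $\Lambda(\Gamma)$,
\[ \frac{\log_p |W \otimes_{\Lambda(\Gamma)} M|}{\rk W} \le \mu_{\Gamma/\Gamma_n}(M). \]
\end{lemma}
\begin{proof}
Put $s = n' - 2k - n$ and $q = p^{s+k-1}$, so that $\rk W = q^d[\Gamma:\Gamma_n]$. The elements $g_j = \exp(p^nu_j)$ generate $\Gamma_n$. We have $(g_j - 1)^{p^s} \equiv \epsilon_j - 1 \pmod p$, and hence $(g_j - 1)^q \equiv (\epsilon_j - 1)^{p^{k-1}} \pmod{p^k}$. Therefore $W \otimes M$ is the quotient of $M_{\Gamma_{n'}}$ by $\sum_j (g_j - 1)^qM_{\Gamma_{n'}}$. Filter it by the powers of the augmentation ideal of $\Gamma_n$. By \eqref{eq:graded} the graded group is a quotient of $M_{\Gamma_n}[X_1, \dots, X_d]/(X_1^q, \dots, X_d^q)$. Thus $\log_p|W \otimes M| \le q^d\log_p|M_{\Gamma_n}|$.
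\end{proof}

\section{Limits of regular representations} \label{section:limits}
Let $\cU$ be an ultrafilter on a set $Z$. Limits over $x \in Z$ are taken along $\cU$, and `almost all $x$' refers to $\cU$. For each $x \in Z$ let $Q_x$ be a finite group, and put $L_x = \Z_p[Q_x]$. Endomorphisms of $L_x$ act on the right.

We call $(a_x) \in \prod_x \textup{End}_{\Z_p}(L_x)$ \emph{null} if for every $k$ the proportion of elementary divisors of $a_x$ which are not divisible by $p^k$ tends to $0$. Equivalently, the image of $a_x$ in $L_x/p^k$ has length $o(|Q_x|)$ for every $k$. The null elements form a two-sided ideal, and we let $\cB$ be the quotient ring. For a matrix $A$ over $\cB$ with lift $(A_x)$ and for $M = \cB^g/(\cB^rA + p^k\cB^g)$ we put
\[ \ell_\cB(M) = \lim_x \frac{\log_p |L_x^g/(L_x^rA_x + p^kL_x^g)|}{|Q_x|}. \]
Null relations do not affect this limit. Isomorphisms and right exact sequences of finitely presented modules are given by finitely many matrix identities, so they can be lifted to the product ring after adding null relations. It follows that $\ell_\cB(M)$ depends only on $M$, that it is additive on direct sums, and that
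\[ \ell_\cB(M'') \le \ell_\cB(M) \le \ell_\cB(M') + \ell_\cB(M'') \]
if $M' \to M \to M'' \to 0$ is exact. Clearly $\ell_\cB(\cB/p^e) = e$. For a $p^k$-module $M$ over a ring which maps to $\cB$ we put $\ell_\cB(M) = \ell_\cB(\cB \otimes M)$.

\begin{lemma} \label{lemma:B}
The ring $\cB$ has no $p$-torsion. Let $a \in \cB$ and $C = \cB/(\cB a + p\cB)$. If $\ell_\cB(C) = 1$, then $a \in p\cB$. If $\ell_\cB(C) = 0$, then $a$ is a unit.
\end{lemma}
\begin{proof}
The first claim is clear from the definition. The number $\ell_\cB(C)$ is the limit of the proportion of elementary divisors of $a_x$ which are divisible by $p$. In the two cases it therefore suffices to change $o(|Q_x|)$ entries in the Smith normal form of $a_x$.
\end{proof}

Let $\Lambda \to \mathcal{T}$ be a homomorphism of $\Z_p$-algebras, where $\mathcal{T}$ has no $p$-torsion. We call a subring $\cV \subseteq \mathcal{T}$ \emph{full} if $pt \in \cV$ implies $t \in \cV$, and $t \in \cV \cap \mathcal{T}^\times$ implies $t^{-1} \in \cV$. For example, centralisers are full. The \emph{hull} of $\Lambda$ is the smallest full subring which contains its image. The next lemma is a variant of Cramer's rule (compare \cite[\S 7.1]{cohn}).

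\begin{lemma} \label{lemma:cramer}
Let $\cV$ be the hull of $\Lambda$, and let $v \in \cV$. There exist $e \ge 0$, integers $0 \le e_j \le e+1$ and a $p^{e+1}$-module $M$ over $\Lambda$ such that
\[ \cV \otimes_\Lambda M \cong \cV/(\cV p^ev + p^{e+1}\cV) \oplus \bigoplus_j \cV/p^{e_j}. \]
\end{lemma}
\begin{proof}
We can write $\cV = \bigcup_n \cV_n$, where $\cV_0$ is the image of $\Lambda$. For even $n$, the ring $\cV_{n+1}$ consists of the $t$ such that $p^it \in \cV_n$ for some $i$. For odd $n$, it is generated by $\cV_n$ and the inverses of the elements of $\cV_n \cap \mathcal{T}^\times$.

We claim that for every square matrix $X$ over $\cV_n$ there are $e \ge 0$ and a diagonal matrix $D$ of powers of $p$, such that $p^eX \oplus D$ is equivalent over $\cV$ to a matrix $A$ over $\Lambda$. The step from an even $n$ to $n+1$ is clear. Let $n$ be odd, and consider the matrices $A_3A_1^{-1}A_2$ with $A_i$ over $\cV_n$ and $A_1$ invertible over $\cV$. They are closed under sums, and also under products, since
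\[ A_3A_1^{-1}A_2 \cdot A_3'A_1'^{-1}A_2' = \begin{pmatrix} A_3 & 0 \end{pmatrix} \begin{pmatrix} A_1 & -A_2A_3' \\ 0 & A_1' \end{pmatrix}^{-1} \begin{pmatrix} 0 \\ A_2' \end{pmatrix}. \]
So every matrix $X$ over $\cV_{n+1}$ has this form. Then $I \oplus X$ is equivalent to the matrix $\left(\begin{smallmatrix} A_1 & -A_2 \\ A_3 & 0 \end{smallmatrix}\right)$ over $\cV_n$, and the claim follows by induction. We apply it to $X = (v)$ and take $M = \textup{coker}(A)/p^{e+1}$.
\end{proof}

Now suppose that we are given $\Z_p$-algebra homomorphisms $\Lambda \to \Z_p[Q_x]$ for almost all $x$. Right multiplication defines a homomorphism $\Lambda \to \cB$.

\begin{defn}
A \emph{test pair of level $k$} consists of a finite abelian $p$-group $E$, embedded into almost all $Q_x$, and a non-zero quotient ring $\Theta$ of $(\Z/p^k)[E]$ which is free over $\Z/p^k$. We put $W_x = \Theta \otimes_{\Z_p[E]} L_x$ and, for a $p^k$-module $M$ over $\Lambda$,
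\[ \ell_\Theta(M) = \lim_x \frac{\log_p|W_x \otimes_\Lambda M|}{\rk W_x}. \]
\end{defn}

\begin{prop} \label{prop:criterion}
Let $\Lambda \to V$ be a homomorphism to a Cohen ring. Suppose that for every $k$ there is a test pair $(E,\Theta)$ of level $k$ such that
\[ \ell_\Theta(M) \le \ell_V(M) \le \ell_\cB(M) \]
for all $p^k$-modules $M$ over $\Lambda$. Then the hull $\cV$ of $\Lambda$ in $V \times \cB$ is a Cohen ring, and $\ell_\cB = \ell_\cV = \ell_V$.
\end{prop}
\begin{proof}
Let $v = (v_1,v_2) \in \cV$ and $C = \cV/(\cV v + p\cV)$. Choose $e$ and $M$ as in Lemma~\ref{lemma:cramer}, and take the test pair of level $e+1$. Left multiplication by $E$ commutes with the image of $\Lambda$ in $\cB$, hence with that of $\cV$. We obtain a homomorphism $\cV[E] \to \cB$, and the formula
\[ \ell_\Theta(M') = \frac{|E|}{\rk \Theta}\, \ell_\cB(M' \otimes_{\Z_p} \Theta) \]
extends $\ell_\Theta$ to $p^{e+1}$-modules $M'$ over $\cV$. Multiplication by $p^e$ identifies $F/p$ with $p^eF$ for each of $F = V/p^{e+1}$, $L_x/p^{e+1}$ and $W_x$. Hence each of the three functions $\ell = \ell_V, \ell_\cB, \ell_\Theta$ satisfies $\ell(M) = e + \sum_j e_j + \ell(C)$. The hypothesis now gives
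\[ \ell_\Theta(C) \le \ell_V(C) \le \ell_\cB(C) \le 1. \]

If $v_1 \in pV$, then $\ell_V(C) = 1$. So $v_2 \in p\cB$ by Lemma~\ref{lemma:B}, and $v \in p\cV$ because $\cV$ is full.

Otherwise $v_1$ is a unit, and so $\ell_\cB(C \otimes \Theta) = 0$. The $\cV[E]$-module $C \otimes \F_p$ is a quotient of $C \otimes \Theta$, and $\cV[E] \otimes_\cV C = C \otimes \F_p[E]$ is an iterated extension of copies of $C \otimes \F_p$. It follows that $\ell_\cB(C) = 0$. By Lemma~\ref{lemma:B} the element $v_2$ is a unit, and therefore $v$ is a unit of $\cV$.

Thus $\cV$ is a Cohen ring. Every $p^k$-module over $\cV$ is a sum of modules $\cV/p^i$, and on these the functions $\ell_\cB$, $\ell_\cV$ and $\ell_V$ agree.
\end{proof}

\section{A non-commutative semicontinuity theorem} \label{section:semi}
In this section we prove Theorem~\ref{thm:semi}. The main step is the following.

\begin{prop} \label{prop:key}
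Let $R$ be a domain, and let $Z \subseteq \Sp(R)$ be a subset on which no non-zero element of $R$ vanishes identically. Let $M$ be a $p^k$-module over $\Lambda(\GL_N(R))$. For each $y \in \Sp(R)$ there exists $x \in Z$ with $\mu(M_x) \le \mu(M_y)$.
\end{prop}

We may assume that $R \ne \Z_p$. Choose an ultrafilter $\cU$ on $Z$ such that each non-zero $f \in R$ satisfies $x(f) \ne 0$ for almost all $x$. Let $x_0 = \lim_x x \in \Sp(R)$ and $\fp = \ker x_0 \ne 0$. Since $R = \Z_p \oplus \fp$ and $\fp$ is finitely generated, for each $n$ we have $x \equiv x_0 \pmod{p^n}$ for almost all $x$.

For a proper ideal $\fa$ we put $P(\fa) = 1 + \Mat_N(\fa)$, and we let $P = P(\fp + p^2R)$. This is the preimage of $\Gamma$ under almost all $x$. We call an ideal $\fc$ \emph{$k$-deep} if it is open and contained in $\fp + p^{k+1}R$, and we then write $\mu_\fc$ for $\mu_{P/P(\fc)}$.

\subsection{Valuation ideals}
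The ring $R$ embeds into the ultrapower $\mathcal{O} = \Z_p^Z/\cU$, which is a valuation ring. By a \emph{valuation ideal} we mean the intersection of $R$ with an ideal of $\mathcal{O}$. Valuation ideals are totally ordered by inclusion. For an ideal $\fa \neq 0$ and almost all $x$ we define $n_x(\fa) \in \N$ by $x(\fa) = p^{n_x(\fa)}\Z_p$. If $\fa$ is a valuation ideal, then $f \in \fa$ if and only if $x(f) \in x(\fa)$ for almost all $x$. If $\fa \subseteq \fp$, then $n_x(\fa) \to \infty$.

The \emph{saturation} of $\fa$ is the ideal $R \cap \fa[1/p]$. Let $\mathcal{S}$ be the set of saturated valuation ideals contained in $\fp$. It contains $0$ and $\fp$.

\begin{lemma} \label{lemma:ideals}
Let $\fa \in \mathcal{S}$, and let $\fc \supseteq \fa$ be an open ideal.
\begin{compactenum}[(a)]
\item The saturation $\fa^{(m)}$ of $\fa + \fp^m$ is contained in $\fc$ for large $m$.
\item Suppose that $\fa \ne \fp$. Then there exists $\fb \in \mathcal{S}$ with $\fb \supsetneq \fa$ such that, for $\fd = \fb \cap \fc$, almost all $x$ induce an isomorphism of finite groups $\fb/\fd \cong x(\fb)/x(\fd)$. If $\fa \ne 0$, then $n_x(\fa) - n_x(\fd) \to \infty$.
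\end{compactenum}
\end{lemma}
\begin{proof}
(a) An element of $R \setminus \fp$ is a power of $p$ times a unit of $\mathcal{O}$. Hence it is not a zero divisor in $R/\fa$. Krull's intersection theorem in $(R/\fa)_\fp$ gives $\bigcap_m \fa^{(m)} = \fa$, and the claim follows because $R$ is compact.

(b) If $f \notin \fa$, then $pf \notin \fa$. So the valuation ideal $R \cap pf\mathcal{O}$ strictly contains $\fa$, and it does not contain $f$. Thus $\fa$ is the intersection of the chain of strictly larger valuation ideals. By compactness one of these, say $\fa'$, lies in $\fc \cap \fp$. Let $\fb \in \mathcal{S}$ be the saturation of $\fa'$, and consider the $\Z_p$-linear surjection
\[ \phi \colon \fb \longrightarrow \Z_p, \qquad \phi(f) = \lim_x p^{-n_x(\fb)}x(f). \]
A power of $p$ kills $\fb/\fa'$. So $n_x(\fa') - n_x(\fb)$ equals a constant $i$ for almost all $x$, and $\fa' = \phi^{-1}(p^i\Z_p)$. As $\fa' \subseteq \fd \subseteq \fb$, we get $\fd = \phi^{-1}(p^j\Z_p)$ for some $j \le i$. Hence $n_x(\fd) = n_x(\fb) + j$ for almost all $x$, and $\fb/\fd \to x(\fb)/x(\fd)$ is a surjection between groups of order $p^j$. Finally, if $n_x(\fa) - n_x(\fb)$ were bounded on a set in $\cU$, then a power of $p$ would kill $\fb/\fa$. This is impossible since $\fa$ is saturated.
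\end{proof}

We attach two length functions to an ideal. The first one comes from infinitesimal neighbourhoods of $x_0$. For $\fa \in \mathcal{S}$ the rings $B_m = R/\fa^{(m)}$ are as in Corollary~\ref{cor:monotone}. The image $P_m$ of $P$ in $\GL_N(B_m)$ is an extension of $\Gamma$ by a torsion-free nilpotent group, so it is a torsion-free pro-$p$ group. Let $V_\fa$ be the ultraproduct of the rings $V(P_m)$ along a non-principal ultrafilter on $\N$. This is a Cohen ring with a map $\Lambda(P) \to V_\fa$. For a $p^k$-module $M$ over $\Lambda(P)$ the integers $\mu_{P_m}(M)$ are non-increasing by Corollary~\ref{cor:monotone}, and $\ell_{V_\fa}(M)$ is their limit. We claim that
\begin{align} \label{eq:inf} \ell_{V_\fa}(M) = \inf\{\mu_\fc(M) \mid \fc \supseteq \fa \text{ is $k$-deep}\}. \end{align}
The inequality $\le$ follows from Lemma~\ref{lemma:ideals}(a) and Corollary~\ref{cor:monotone}. For the other one, take $\fc = \fa^{(m)} + p^nR$ and apply Lemma~\ref{lemma:limsup} to the uniform subgroup $1 + p^2\Mat_N(B_m)$ of $P_m$.

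The second function comes from the points of $Z$. For an ideal $0 \ne \fd \subseteq \fp$ we put
\[ Q_x^\fd = \Gamma/\Gamma_{n_x(\fd)} = P/P(\fd + \ker x), \qquad \ell^\fd(M) = \lim_x \mu_{Q_x^\fd}(M). \]
This is the function $\ell_\cB$ of Section~\ref{section:limits} for the groups $Q_x^\fd$. For each $k$, the ideal $\fd + \ker x$ is $k$-deep for almost all $x$.

\begin{defn}
A non-zero ideal $\fa \in \mathcal{S}$ is \emph{good} if $\ell^\fa(M) = \ell_{V_\fa}(M)$ for all $k$ and all $p^k$-modules $M$ over $\Lambda(P)$.
\end{defn}

\subsection{The induction}
\begin{lemma} \label{lemma:step}
Let $\fb$, $\fc$ and $\fd = \fb \cap \fc$ be as in Lemma~\ref{lemma:ideals}(b). Suppose that $\fb$ is good and that $\fc$ is $k$-deep. Then $\ell^\fd(M) \le \mu_\fc(M)$ for every $p^k$-module $M$ over $\Lambda(P)$.
\end{lemma}
\begin{proof}
Put
\[ \overline{P} = P/P(\fd), \qquad E = P(\fb)/P(\fd), \qquad U = P(\fc)/P(\fd). \]
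Passing to coinvariants, we may assume that $M$ is a $\Lambda(\overline{P})$-module. The normal subgroups $E$ and $U$ intersect trivially. Hence they commute, and $U$ is identified with the open subgroup $P(\fb + \fc)/P(\fb)$ of $P/P(\fb)$. By Lemma~\ref{lemma:ideals}(b), almost all $x$ map $E$ isomorphically onto the kernel of $Q_x^\fd \to Q_x^\fb$. In particular $E$ is a finite abelian $p$-group.

Let $\cB$ be the ring attached to the groups $Q_x^\fd$, and let $V = V_\fb$ be defined by the groups $P_m$. Let $U_m$ be the image of $U$ in $P_m$, and let $V' \subseteq V$ be the ultraproduct of the $V(U_m)$. As $V'$ is a Cohen ring, it is a full subring of $V$.

\emph{Step 1. The hull $\cV$ of $\Lambda(U)$ in $V \times \cB$ is a Cohen ring.}
We verify the hypothesis of Proposition~\ref{prop:criterion}. Let $M'$ be a $p^{k'}$-module over $\Lambda(U)$, for any $k'$. Then $\ell_V(M') = \lim_m \mu_{U_m}(M')$. For the test pair $(E, \Z/p^{k'})$ we have $W_x = (\Z/p^{k'})[Q_x^\fb]$. So $\ell_\Theta(M') = \ell_V(M')$, because $\fb$ is good.

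Let $H_x$ be the kernel of $U \to Q_x^\fd$. It is identified with $P(\fc_x)/P(\fb)$, where $\fc_x = \fb + (\fc \cap (\fd + \ker x))$. This ideal is $k'$-deep for almost all $x$. For such $x$, Lemma~\ref{lemma:ideals}(a) and Corollary~\ref{cor:monotone} give $\mu_{U_m}(M') \le \mu_{U/H_x}(M')$ for all large $m$. The right hand side equals $\mu_{Q_x^\fd}(M')$, since induction preserves $\mu$. Hence $\ell_V(M') \le \ell_\cB(M')$, as required.

\emph{Step 2. A crossed product.}
The group $\overline{P}$ maps to $(V \times \cB)^\times$ and normalises the image of $\Lambda(U)$. So it normalises $\cV$, and likewise $E$ centralises $\cV$. We can therefore form the crossed product $\cC = \cV \otimes_{\Lambda(U)} \Lambda(\overline{P})$ of $\cV$ with the finite group $\overline{P}/U$. It comes with ring homomorphisms
\[ \Lambda(\overline{P}) \longrightarrow \cC \longrightarrow V \times \cB. \]
Let $\fr$ be the left ideal generated by $p$ and the elements $\epsilon - 1$, $\epsilon \in E$. It is two-sided, it is nilpotent modulo $p^k$, and it maps to zero in $V/p$.

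The ring $\cC/\fr$ is spanned over the skew field $\cV/p$ by representatives of $\overline{P}/UE$. For large $m$ we have $\overline{P}/UE = P_m/U_m$. So in $V/p$ these representatives are linearly independent over $V'/p$. Since $\cV$ maps into $V'$, the skew field $\cV/p$ embeds into $V'/p$. It follows that $\cC/\fr$ has dimension $[\overline{P}:UE]$ over $\cV/p$ and embeds into $V/p$. Being an Artinian domain, it is a skew field. Thus $\cC/\fr$ is the only simple module of the Artinian ring $\cC/p^k$.

\emph{Step 3. Counting lengths.}
As $E$ embeds into $Q_x^\fd$, we have
\[ \ell_\cB(\cC/\fr) = \lim_x \frac{\dim \F_p[Q_x^\fd/E]}{|Q_x^\fd|} = \frac{1}{|E|}. \]
We apply subadditivity to a composition series of $\cC \otimes_{\Lambda(\overline{P})} M = \cV \otimes_{\Lambda(U)} M$ and obtain
\[ \ell^\fd(M) \le \frac{\len_\cC(\cC \otimes M)}{|E|} = \frac{\len_\cV(\cV \otimes_{\Lambda(U)} M)}{|E| \cdot [\overline{P}:UE]} = \frac{\ell_V(M|_U)}{[\overline{P}:U]}. \]
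Since $\fc$ is $k$-deep, Corollary~\ref{cor:monotone} applies with both groups equal to $U_m$. It gives $\ell_V(M|_U) \le \log_p|M_U|$. Finally, $\log_p|M_U|/[\overline{P}:U] = \mu_\fc(M)$.
\end{proof}

\begin{lemma} \label{lemma:good}
Every non-zero ideal in $\mathcal{S}$ is good.
\end{lemma}
\begin{proof}
Let $0 \neq \fa \in \mathcal{S}$. As $R$ is Noetherian, we may assume that all strictly larger members of $\mathcal{S}$ are good. We apply Proposition~\ref{prop:criterion} to $\Lambda(P)$, the groups $Q_x^\fa$ and the ring $V_\fa$. We use the test pairs $(E_k,\Theta_k)$ of Lemma~\ref{lemma:test}, with $n' = n_x(\fa)$.

Let $M$ be a $p^k$-module. The inequality $\ell_{V_\fa}(M) \le \ell^\fa(M)$ follows from \eqref{eq:inf}, applied to the ideals $\fa + \ker x$. Again by \eqref{eq:inf}, it remains to prove that $\ell_{\Theta_k}(M) \le \mu_\fc(M)$ for each $k$-deep $\fc \supseteq \fa$.

If $\fa = \fp$, then $\fc = \fp + p^nR$ with $n > k$. For almost all $x$ we have $\mu_\fc(M) = \mu_{\Gamma/\Gamma_n}(M_x)$, and Lemma~\ref{lemma:test} gives the claim. If $\fa \ne \fp$, then we choose $\fb$ and $\fd$ as in Lemma~\ref{lemma:ideals}(b). Almost all $x$ satisfy $k < n_x(\fd) \le n_x(\fa) - 2k$. So Lemmas~\ref{lemma:test} and \ref{lemma:step} yield $\ell_{\Theta_k}(M) \le \ell^\fd(M) \le \mu_\fc(M)$.
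\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\fc$ be $k$-deep, and apply Lemma~\ref{lemma:ideals}(b) to $\fa = 0$. By Lemmas~\ref{lemma:monotone}(ii), \ref{lemma:step} and \ref{lemma:good},
\[ \lim_x \mu_\Gamma(M_x) \le \ell^\fd(M|_P) \le \mu_\fc(M|_P). \]
We divide by $[\GL_N(\Z_p):\Gamma] = [\GL_N(R):P]$ and obtain
\begin{align} \label{eq:generic} \lim_x \mu(M_x) \le \mu_{\GL_N(R/\fc)}(M). \end{align}
Now let $\fq_m$ be the saturation of $(\ker y)^m$. Since $R$ is a domain, $\bigcap_m \fq_m = 0$. By compactness we can fix $m$ with $\fq_m \subseteq \fp + p^{k+1}R$. Put $B = R/\fq_m$, and use \eqref{eq:generic} for $\fc = \fq_m + p^nR$ with $n \to \infty$. Lemma~\ref{lemma:limsup} and Corollary~\ref{cor:monotone}, applied to $y \colon B \to \Z_p$, give
\[ \lim_x \mu(M_x) \le \mu_{\GL_N(B)}(M) \le \mu(M_y). \]
The numbers $\mu(M_x)$ are bounded and have bounded denominators. So almost all of them are equal to the limit.
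\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
(a) After base change along $\rho$ we may assume that $\cG = \GL_N(R)$. Write $M = \Lambda(\cG)^g/I$, and for a finite subset $F \subseteq I$ let $M^F = \Lambda(\cG)^g/\langle F\rangle$. Since $\Lambda(\GL_N(\Z_p))$ is Noetherian, $\mu(M_x/p^k) = \min_F \mu(M^F_x/p^k)$. An intersection of closed sets is closed, so we may assume that $M$ is finitely presented.

Let $Z$ be the set in question, and let $y$ lie in its closure. Then $y$ vanishes on a minimal prime $\fq$ over $\bigcap_{x \in Z} \ker x$, and no non-zero element of $R/\fq$ vanishes on $Z \cap \Sp(R/\fq)$. Proposition~\ref{prop:key} for $R/\fq$ shows that $y \in Z$.

(b) By Noetherian induction it suffices to find, in each irreducible closed subset $T \subseteq \Sp(R)$, a non-empty open subset on which all the functions $f_k(x) = \mu(M_x/p^k)$ are constant. By (a), $f_k$ attains its minimum $m_k$ on a dense open subset $T_k \subseteq T$. By \eqref{eq:concave}, the differences $f_{k+1}(x) - f_k(x)$ are non-negative, non-increasing in $k$, and have bounded denominators. Finitely many $T_k$ always intersect, so the same holds for $m_{k+1} - m_k$. Hence $m_{k+1} - m_k$ equals a constant $r$ for $k \ge k_0$. Let $x \in T_1 \cap \dots \cap T_{k_0+1}$. For $k \ge k_0$ we get
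\[ m_k \le f_k(x) \le m_{k_0} + r(k - k_0) = m_k. \]
So $f_k(x) = m_k$ for all $k$. By \eqref{eq:concave}, these numbers determine $\rk(M_x)$ and $\mu(M_x)$.
\end{proof}

\begin{corollary} \label{cor:all}
Let $\cG$ be a topologically finitely generated profinite group and let $M$ be a finitely generated $\Lambda(\cG)$-module. As $\rho$ runs over all continuous homomorphisms $\cG \to \GL_N(\Z_p)$, the invariant $\mu_{\rho(\cG)}(M_{\ker \rho})$ takes finitely many values.
\end{corollary}
\begin{proof}
We may assume that $\cG$ is free of rank $r$. There are finitely many homomorphisms $\cG \to \GL_N(\F_p)$. The lifts of each of them are the members of one family over a power series ring in $rN^2$ variables.
\end{proof}

\section{Class groups and Selmer groups} \label{section:arithmetic}
The modules $\cX(K_\rho)$ are not given as the coinvariants of one module. But they embed into such coinvariants, and this suffices.

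Let $\cG$ be a topologically finitely generated profinite group with an open pro-$p$ subgroup. Let $T$ be a finitely generated $\Z_p$-module with a continuous action of $\cG$. For each $v$ in a finite set $S$, let $\cD_v \subseteq \cG$ be a closed subgroup and $T_v \subseteq T$ a $\cD_v$-stable submodule. For a closed normal subgroup $\cN \subseteq \cG$ we let $\cX_\cN$ be the quotient of $H_1(\cN,T)$ by the closed $\cG$-submodule generated by the images of the groups $H_1(\cN \cap \cD_v, T_v)$. Put
\[ \cI = \big(\Lambda(\cG) \otimes_{\Z_p} T\big) \oplus \bigoplus_{v \in S} \Lambda(\cG) \,\widehat{\otimes}_{\Lambda(\cD_v)}\, T_v, \qquad \Delta = \ker(\cI \twoheadrightarrow T). \]

\begin{lemma} \label{lemma:Delta}
The $\Lambda(\cG)$-module $\Delta$ is finitely generated, and for each $\cN$ there is an exact sequence
\begin{align} \label{eq:Delta} 0 \longrightarrow \cX_\cN \longrightarrow \Delta_\cN \longrightarrow \cI_\cN \longrightarrow T_\cN \longrightarrow 0. \end{align}
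\end{lemma}
\begin{proof}
By Shapiro's lemma, $H_1(\cN,\cI)$ is the sum of the $\cG/\cN$-modules induced from the groups $H_1(\cN \cap \cD_v,T_v)$. So \eqref{eq:Delta} is the end of the long exact homology sequence. If $\cN$ is open and pro-$p$, then it is topologically finitely generated, and so $\cX_\cN$ and $\cI_\cN$ are finitely generated over $\Z_p$. The first claim now follows from Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We enlarge $S$ so that it contains the places above $p$ and $\infty$, and in case (b) the primes of bad reduction. By Hermite's theorem, only finitely many fields are cut out by the reductions of the $\rho$ modulo $p^2$. Replacing $K$ by each of them in turn, we may assume that $\rho$ takes values in the pro-$p$ group $\Gamma$.

(a) Let $\cG$ be the Galois group of the maximal pro-$p$ extension of $K$ which is unramified outside $S$. It is finitely generated by class field theory. Let $\cD_v$ be an inertia group at $v$, and let $T = T_v = \Z_p$. For $\cN = \ker \rho$ we then have $\cX_\cN = \cX(K_\rho)$. By \eqref{eq:Delta} we get $\mu(K_\rho/K) \le \mu(\Delta_\cN)$, and this is bounded by Corollary~\ref{cor:all}.

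(b) Let $\cG$ be the Galois group over $K$ of the maximal pro-$p$ extension of $K(\cA[p])$ which is unramified outside $S$. Let $\cD_v$ be a decomposition group at $v$, and let $w$ be a place of $L = K_\rho$ above $v$. If $v \mid p$, then $L_w$ is deeply ramified. By \cite[Proposition~4.3]{coates-greenberg} there is a $\cD_v$-submodule $C_v \subseteq \cA[p^\infty]$, independent of $L$, such that the image of the local Kummer map is the kernel of
\[ H^1(L_w,\cA[p^\infty]) \longrightarrow H^1(L_w,\cA[p^\infty]/C_v). \]
For $v \nmid p$ this holds with $C_v = 0$. Let $T$ and $T_v$ be the Pontryagin duals of $\cA[p^\infty]$ and $\cA[p^\infty]/C_v$. Then $\cX_\cN$ is the dual of the Selmer group over $L$, and we conclude as in (a).

For the last assertion let $G$ be uniform with Lie lattice $\mathfrak{g}$. Put $\mathbf{p} = p$ if $p$ is odd, and $\mathbf{p} = 4$ if $p = 2$. Then $\mathbf{p}^{-1}\mathfrak{g}$ is a Lie lattice. By the quantitative Ado theorem over principal ideal domains \cite{zozaya}, it embeds into $\Mat_N(\Z_p)$ for some $N$ which depends only on $\dim G$. The exponential map then embeds $G$ into $1 + \mathbf{p}\Mat_N(\Z_p)$ (see \cite[Chapter~9]{dixon}).
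\end{proof}

Within a family we can say more. Part (b) of the next theorem extends Greenberg's result \cite{greenberg} that the vanishing of $\mu$ is an open condition on $\Z_p$-extensions in which no prime above $p$ splits completely.

\begin{thm} \label{thm:open}
Let $S$ be a finite set of finite primes of $K$, and let $\cG$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $S$. Let $\rho \colon \cG \to \GL_N(R)$ be a family whose members have torsion-free images $G_x$, and write $K_x = K_{\rho_x}$.
\begin{compactenum}[(a)]
\item $\Sp(R)$ is a finite union of locally closed sets on which $\mu(K_x/K)$ is constant.
\item Consider the set of $x$ such that $K_x \ne K$, no prime of $S$ splits completely in $K_x$, and $\cX(K_x)$ is torsion with $\mu(K_x/K) = 0$. This set is Zariski open.
\end{compactenum}
\end{thm}
\begin{proof}
Let $T = T_v = \Z_p$, $\cN = \ker \rho_x$ and $V = V(G_x)$. The $v$-th summand of $V \otimes \cI_\cN$ is $V$ if $\rho_x(\cD_v) = 1$, and it is zero otherwise. So $V \otimes \cI_\cN$ is free, and $\mu(\cX_\cN) = \mu(\Delta_\cN)$ by \eqref{eq:Delta}. Taking inertia groups for the $\cD_v$, we obtain (a) from Theorem~\ref{thm:semi}(b).

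For (b) we take decomposition groups. On the open set where $\rho_x \ne 1$ we have $V \otimes T_\cN = 0$, and hence
\[ \mu(\Delta_\cN/p) = \mu(\cX_\cN/p) + 1 + s(x), \]
where $s(x)$ counts the primes of $S$ which split completely. The kernel of $\cX(K_x) \twoheadrightarrow \cX_\cN$ is generated by the decomposition groups of the primes above $S$. So it is a quotient of $\bigoplus_v \Lambda(G_x) \,\widehat{\otimes}_{\Lambda(\cD_v)}\, \Z_p$, and it vanishes after tensoring with $V$ if $s(x) = 0$. The set in (b) is therefore given by $\rho_x \neq 1$ and $\mu(\Delta_\cN/p) < 2$. It is open by Theorem~\ref{thm:semi}(a).
\end{proof}

\section{Voltage covers and the $\mathfrak{M}_H(G)$-property} \label{section:graphs}
We first express Theorem~\ref{thm:semi} in terms of a fixed uniform group $G$. Let $H \subseteq G$ be a uniform subgroup and let $g_1, \dots, g_r \in G$. We view $\mathcal{H} = Hg_1 \times \dots \times Hg_r$ as a set of homomorphisms $F \to G$, where $F$ is the free pro-$p$ group of rank $r$. The logarithm identifies $\mathcal{H}$ with $\Z_p^{r\dim H}$. We say that a statement holds for \emph{generic} $\alpha \in \mathcal{H}$ if it holds outside the zero set of a non-zero power series which converges on the closed unit polydisc. It then holds on a dense open subset of full measure.

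Embed $G$ into $1 + \mathbf{p}\Mat_N(\Z_p)$ as above. The matrix entries of the functions $\alpha \mapsto \alpha_i - 1$ are restricted power series which are divisible by $p$. They generate a closed $\Z_p$-subalgebra $R$ of the ring of restricted power series. This is a complete Noetherian local domain, and we obtain a family $F \to \GL_N(R)$ which contains every $\alpha \in \mathcal{H}$. No non-zero element of $R$ vanishes on $\mathcal{H}$. So $\Sp(R)$ is irreducible, and each non-empty open subset contains the generic $\alpha$. Theorem~\ref{thm:semi} now gives the following.

\begin{lemma} \label{lemma:generic}
Let $M$ be a finitely generated $\Lambda(F)$-module. For generic $\alpha \in \mathcal{H}$ we have $\mu(M_\alpha/p^k) \le \mu(M_\beta/p^k)$ for all $k$ and all $\beta \in \mathcal{H}$. In particular, if $M_\beta$ is torsion, then $M_\alpha$ is torsion and $\mu(M_\alpha) \le \mu(M_\beta)$. \qed
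\end{lemma}

Let $X$ be a finite connected graph with $r$ edges, each with a fixed orientation. A voltage assignment is then an element $\alpha \in G^r$. Let $D$ be the degree matrix and $A_\alpha$ the voltage adjacency matrix, and let $\Pic_\alpha$ be the $\Lambda(G)$-module presented by $D - A_\alpha^t$. We call $\alpha$ \emph{connected} if all finite layers of the derived cover are connected. In this case $\Pic_\alpha$ is the projective limit of their Picard groups, and it is torsion \cite[Sections~3 and 6]{KM}.

\begin{corollary} \label{cor:graphs}
Let $G \ne 1$ be uniform, and let $Y$ be a connected $\Z_p$-cover of $X$ with Picard module $\Pic_Y$.
\begin{compactenum}[(a)]
\item For generic $\alpha \in G^r$, the module $\Pic_\alpha$ is torsion, $\mu(\Pic_\alpha)$ does not depend on $\alpha$, and $\mu(\Pic_\alpha) \le \mu(\Pic_Y)$.
\item Suppose that $H \subseteq G$ is normal with $G/H \cong \Z_p$. Then the conclusion of (a) also holds for the generic lift $\alpha$ of the voltage assignment of $Y$.
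\item In the situation of (b), suppose that $\Pic_\beta$ is torsion and $\mu(\Pic_\beta) < \mu(\Pic_Y)$ for one lift $\beta$. Then $\Pic_\alpha$ does not have the $\mathfrak{M}_H(G)$-property for any generic connected lift $\alpha$.
\end{compactenum}
\end{corollary}
\begin{proof}
We have $\Pic_\alpha = M_\alpha$, where $M$ is the Picard module of the universal voltage assignment with values in $F$. Let $(a_i) \in \Z_p^r$ be the voltages of $Y$. If $1 \ne \gamma \in G$ and $\beta_0 = (\gamma^{a_i})_i$, then $\Pic_{\beta_0}$ is induced from $\Pic_Y$. So (a) follows from Lemma~\ref{lemma:generic} for $\mathcal{H} = G^r$. For (b) we let $\gamma$ lift $1 \in \Z_p$. The group $H$ is uniform, and the lifts form the set $\prod_i H\gamma^{a_i}$, which contains $\beta_0$. In (c) the same lemma gives $\mu(\Pic_\alpha) < \mu(\Pic_Y)$. But the $\mathfrak{M}_H(G)$-property implies equality, by \cite[Theorem~8.3]{KM}.
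\end{proof}

For $\dim G = 2$ the inequality in (b) holds for all connected lifts, by \cite[Corollary~8.4]{KM}.

\subsection{Examples}
\begin{example}
Let $p$ be odd, and let $X$ consist of two vertices joined by $3p$ edges. Let $Y$ be the $\Z_p$-cover in which $p$ edges carry a generator and the others carry the identity. In \cite[Example~8.6]{KM} it is shown that $\mu(\Pic_Y) = 2$, and a lift to $\Z_p \rtimes \Z_p$ with the $\mathfrak{M}_H(G)$-property is given. Such lifts are exceptional, for every uniform $G$ with $H \ne 1$. Indeed, give one of the trivial edges a voltage $1 \neq h \in H$. The resulting lift $\beta$ satisfies
\[ D - A_\beta^t \equiv \begin{pmatrix} 0 & 1 - h^{-1} \\ 1 - h & 0 \end{pmatrix} \pmod p. \]
Hence $\mu(\Pic_\beta/p) = 0$, and Corollary~\ref{cor:graphs}(c) applies.
\end{example}

\begin{example}
Let $p$ be an odd regular prime. The maximal pro-$p$ extension of $\Q(\mu_p)$ which is unramified outside $p$ has a free Galois group $F$ of rank $r = (p+1)/2$ (see \cite[\S 10.7]{NSW}). Let $K$ be any abelian number field containing $\mu_p$, and let $G \neq 1$ be uniform. Each $\alpha \in G^r$ defines a homomorphism $\Gal(\overline{K}/K) \to F \to G$, and thus an extension $K_\alpha/K$. One of these is the cyclotomic $\Z_p$-extension, which has $\mu = 0$ by the theorem of Ferrero and Washington \cite{ferrero-washington}. Theorem~\ref{thm:open}(b) shows that
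\[ \mu(K_\alpha/K) = 0 \quad \text{for generic } \alpha \in G^r. \]
Now let $G$ be the first congruence subgroup of $\textup{SL}_N(\Z_p)$, with $N \ge 2$. Then the generic $\alpha$ has open image, because two generic elements generate the Lie algebra $\mathfrak{sl}_N$. So the fields $K_\alpha$ for which we obtain $\mu = 0$ generically contain no $\Z_p$-extension of $K$ at all.
\end{example}

\begin{example}
The set $S$ in Theorem~\ref{thm:bounded} has to be fixed. Iwasawa \cite{iwasawa-mu} constructed a $\Z_p$-extension $K_\infty/K$ and cyclic extensions $K'/K$ of degree $p$, ramified at more and more primes, such that $\mu(K'K_\infty/K')$ is unbounded. All the groups $\Gal(K'K_\infty/K) \cong \Z/p\Z \times \Z_p$ embed into $\GL_{p+1}(\Z_p)$.
\end{example}

\end{document}
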